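\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short construction of nonuniform tree lattices\\
with prescribed invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farb and Hruska showed that the covolume, quotient growth and stabilizer
growth of a nonuniform lattice on the biregular tree $X_{m,n}$ can be
prescribed simultaneously. We give a short proof, valid for all $m,n\ge3$.
Each lattice comes from a graph of finite abelian groups with a single cycle.
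A shift of coordinates on one edge of the cycle makes the action faithful,
and one greedy expansion of a real number determines the whole graph.
\end{abstract}

\section{Introduction}

Let $X=X_{m,n}$ be the biregular tree of degrees $m,n\ge3$, and give
$G=\Aut(X)$ its usual locally compact topology. A discrete subgroup
$\Gamma\le G$ is a \term{lattice} if its \term{covolume}, the Haar measure of
$\Gamma\backslash G$, is finite. The lattice is \term{nonuniform} if this
quotient is not compact. Two lattices are \term{commensurable} if some
finite index subgroup of one is conjugate in $G$ to a finite index subgroup of
the other.

By work of Leighton \cite{Le} and Bass--Kulkarni \cite{BK}, the uniform
lattices in $G$ form one commensurability class. Nonuniform lattices attain
every positive covolume, by Bass--Lubotzky \cite[Theorem~4.3]{BL} and
Rosenberg \cite{Ro}, and so they form uncountably many classes. Farb and
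Hruska \cite{FH} introduced two further invariants, which record how fast the
graph $\Gamma\backslash X$ and the vertex stabilizers grow. The purpose of
this paper is to give a simpler proof of their main theorem.

\begin{theorem}[Farb--Hruska, informal version]\label{thm:informal}
Let $m,n\ge3$. Any positive covolume, any acceptable quotient growth and any
admissible stabilizer growth are realized together by a nonuniform lattice in
$\Aut(X_{m,n})$.
\end{theorem}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:balls}, which
measure the quotient by spheres and by balls respectively. They have the
following consequence, also due to Farb and Hruska.

\begin{corollary}\label{cor:main}
For all $m,n\ge3$ and $\kappa>0$, the nonuniform lattices of covolume $\kappa$
in $\Aut(X_{m,n})$ fall into uncountably many commensurability classes.
\end{corollary}

The proof in \cite{FH} starts from a ray of stars. It grafts on an infinite
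tree to set the growth, and an infinite family of finite trees to set the
covolume. This reaches the covolumes above a certain threshold. The remaining
ones need a second construction, with a compatible sequence of semidirect
products by a group of units.

We avoid the grafting, the threshold and the semidirect products by putting a
cycle in the quotient graph. The cycle serves two purposes. Twisting one of its
edges makes the action faithful however large the vertex groups are, so
products of cyclic groups suffice. Its length supplies the leading digit of the
covolume, and each later digit just changes the number of vertices on one
level by a bounded amount. No relation between $m$ and $n$ is needed. (The
finite trees of \cite{FH} branch up to $n-1$ ways at vertices of degree~$m$.
This suits the assumption $n\le m$ of \cite[\S4]{FH}, whereas
\cite[Theorem~5.4]{FH} is stated for $m\le n$.)

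Several ingredients are borrowed. The pattern of edge indices and the idea of
reaching a real covolume through a digit expansion are taken from \cite{FH}.
Shifting coordinates around a loop is the device by which Bass and Kulkarni
\cite[\S7]{BK} produce uniform lattices of small covolume. Among later work,
Thomas \cite{Th} transfers Corollary~\ref{cor:main} to right-angled buildings,
and Broise-Alamichel, Parkkonen and Paulin \cite{BPP} construct tree lattices
with various quotient growths and spaces of ends (see also \cite{Kw}). We know
of no earlier proof of Theorem~\ref{thm:informal} other than the original.

\section{Preliminaries}

This section states the two standard tools on which the proof relies.

\subsection{Graphs of groups}\label{sub:BS}

A \term{graph of groups} on a connected graph $A$ assigns a group $\A_v$ to
each vertex and a group $\A_e$ to each edge, with an embedding of $\A_e$ in
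the group at each end of~$e$. Choose a spanning tree $T$. The
\term{fundamental group} $\Gamma$ is obtained from the free product of the
vertex groups as follows. For $e$ in $T$, identify the two embeddings of
$\A_e$. For $e$ outside $T$, adjoin a letter conjugating one embedding to the
other.

By Bass--Serre theory \cite[\S I.5]{Se}, the vertex groups embed in $\Gamma$,
and $\Gamma$ acts without inversions on a tree with quotient~$A$. Each vertex
$v$ of $A$ has a lift with stabilizer $\A_v$. The degree of this lift is the
sum of the indices $[\A_v:\A_e]$ over the edges $e$ at~$v$.

\subsection{Covolume}

Let $V_0$ and $V_1$ be the two classes in the bipartition of $X$, of degrees
$m$ and $n$ respectively. Let $G_0\le G$ be the subgroup, of index at most two,
which preserves them. A subgroup $\Gamma\le G_0$ is discrete exactly when its
vertex stabilizers $\Gamma_v$ are finite. The Haar measure $\mu$ can be scaled
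so that, for all such $\Gamma$,
\begin{equation}\label{eq:haar}
  \mu(\Gamma\backslash G)=\sum_{v\in\Gamma\backslash V_0}\frac1{\abs{\Gamma_v}},
\end{equation}
and $\Gamma\backslash G$ is compact exactly when $\Gamma\backslash X$ is finite
\cite[Chapter~1]{BL}. Since we realize every positive covolume, the choice of
scale does not affect the results.

\section{Commensurability invariants}

We now recall the invariants of \cite{FH}. Let $\N=\{0,1,2,\dots\}$. For
$f,g\colon\N\to\N$, write $f\preceq g$ if there are $\alpha,\beta\in\N$ with
$f(j)\le\alpha\,g(j+\beta)$ for all~$j$. If also $g\preceq f$, the functions
are \term{equivalent}, written $f\simeq g$.

As in \cite[\S5]{FH}, every edge of $X$ and of its quotients has length $1/2$.
Given a lattice $\Gamma\le G_0$, consider the ball of radius $j$ about a base
vertex of $\Gamma\backslash X$. The number of vertices in this ball is a
function of $j$, whose class is the \term{quotient growth type} of~$\Gamma$.
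The largest order of the stabilizer of a vertex over this ball is another,
whose class is the \term{stabilizer growth type}. Moving the base vertex
changes distances by a bounded amount, so it changes neither type.

The next fact is needed only for Corollary~\ref{cor:main}.

\begin{proposition}[\cite{FH}]\label{prop:invariant}
Both growth types are commensurability invariants.
\end{proposition}

\begin{proof}
Conjugating $\Gamma$ amounts to moving the base vertex. On passing to a
subgroup of index $d$, each orbit splits into at most $d$ orbits, and the order
of each stabilizer is divided by at most~$d$. A ball in the quotient is the
image of a ball in $X$, so both functions change by a factor of at most~$d$.
\end{proof}

\section{Construction of the lattices}\label{sec:construct}

In this section we turn a sequence of integers into a lattice and read off its
invariants.

Following \cite{FH}, call $s=(s_j)_{j\ge1}$ \term{\boldmath$n$--admissible} if
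every $s_j$ is a divisor of $n$ greater than~$2$. Fix such a sequence, and put
\begin{equation}\label{eq:h}
  q=s_1-1,\qquad h(0)=1,\qquad h(j)=(s_1-1)\dotsm(s_j-1).
\end{equation}
Thus $q\ge2$ and $h(j)\ge2^j$. The other data for the construction are an
integer $k\ge1$ and integers $a_0,a_1,a_2,\ldots\ge2$ such that
\begin{equation}\label{eq:profile}
  a_0=a_1\ge a_2,\qquad a_{j+1}\le2a_j\quad(j\ge2),\qquad
  \sum_{j\ge0}\frac{a_j}{2^j}<\infty.
\end{equation}

\subsection{The graph}

Let $Y$ have vertices $(j,i)$ for $j\ge0$ and $0\le i<a_j$. We call $j$ the
\term{level} of $(j,i)$, and take $v_0=(0,0)$ as base vertex. Join the vertices
of levels $0$ and $1$ in a cycle
\[
  (0,0),\ (1,0),\ (0,1),\ (1,1),\ \dots,\ (1,a_1-1),\ (0,0).
\]
Join $(2,i)$ to $(1,i)$, and for $j\ge3$ join $(j,i)$ to
$(j-1,\lfloor i/2\rfloor)$. These vertices exist by \eqref{eq:profile}. The
graph $Y$ is connected, has exactly one cycle, and has all degrees at
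most~$3$; see Figure~\ref{fig:Y}.

Form $A$ from $Y$ by inserting a \term{midpoint} in each edge, and then
attaching new \term{leaves} to each vertex of $Y$ until its degree is~$m$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.75cm]
  \draw[very thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(6,0)--(7,1)
     .. controls (8,-1.3) and (1,-1) .. (0,0);
  \draw (1,1)--(1,2) (3,1)--(3,2) (5,1)--(5,2);
  \draw (0.5,3)--(1,2)--(1.5,3) (2.5,3)--(3,2)--(3.5,3) (4.5,3)--(5,2);
  \draw (0.25,4)--(0.5,3)--(0.75,4) (1.25,4)--(1.5,3)--(1.75,4)
        (2.25,4)--(2.5,3)--(2.75,4);
  \foreach \x in {0,2,4,6} {\fill (\x,0) circle (2pt);}
  \foreach \x in {1,3,5,7} {\fill (\x,1) circle (2pt);}
  \foreach \x in {1,3,5} {\fill (\x,2) circle (2pt);}
  \foreach \x in {0.5,1.5,2.5,3.5,4.5} {\fill (\x,3) circle (2pt);}
  \foreach \x in {0.25,0.75,1.25,1.75,2.25,2.75} {\fill (\x,4) circle (2pt);}
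  \foreach \y in {0,1,2,3,4} {\node at (-1.6,\y) {$H_{\y}$};}
  \node[left] at (0,0) {$v_0$};
  \node at (1.5,4.7) {$\vdots$};
\end{tikzpicture}
\caption{The graph $Y$ for $(a_j)=(4,4,3,5,6,\dots)$, with the group carried
by each level.}
\label{fig:Y}
\end{figure}

\subsection{The groups}

Write $C_d$ for the additive cyclic group of order $d$, and set
\[
  H_j=C_q^{\,k}\times C_{s_1-1}\times\dots\times C_{s_j-1}.
\]
Then $\abs{H_j}=q^kh(j)$, and in particular $H_0=C_q^{\,k}$ and
$H_1=C_q^{\,k+1}$. Make $A$ a graph of groups by assigning
\begin{itemize}
\item $H_j$ to each vertex of $Y$ of level $j$, and to the $m$ edges of $A$ at
  that vertex;
\item $H_j\times C_n$ to each leaf attached at level $j$;
\item $H_j\times C_{n/s_j}$ to each midpoint between levels $j-1$ and $j$.
\end{itemize}
Every edge group is embedded as the initial factors of the groups at its ends,
with one exception. Choose an edge $e$ of the cycle in $A$, joining $v_0$ to a
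midpoint~$w$. Embed $\A_e=H_0$ in the factor $H_1$ of $\A_w$ by the shift
$x\mapsto(0,x)$, in place of $x\mapsto(x,0)$. Let $\Gamma$ be the fundamental
group.

\begin{proposition}\label{prop:lattice}
The group $\Gamma$ is a nonuniform lattice in $\Aut(X_{m,n})$, with quotient
$A$ and covolume $q^{-k}\sum_{j\ge0}a_j/h(j)$.
\end{proposition}

\begin{proof}
At a vertex of $Y$ there are $m$ edges, each of index~$1$. At a leaf the index
is~$n$. At a midpoint the two indices are $n/s_j$ and $(s_j-1)n/s_j$, with
sum~$n$. So $\Gamma$ acts on $X_{m,n}$ with quotient $A$, and we may take $V_0$
to be the set of vertices over those of~$Y$.

To see that the action is faithful, present $\Gamma$ using the spanning tree
$A-e$. Along the path from $v_0$ to $w$ in this tree, every embedding is the
identity on the factor~$H_0$. Hence, inside $\Gamma$,
\[
  \A_{v_0}=\{(x,0):x\in C_q^{\,k}\}\le C_q^{\,k+1}\le\A_w,
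\]
and the letter $\tau$ belonging to $e$ satisfies $\tau(x,0)\tau^{-1}=(0,x)$.
Repeated conjugation by $\tau$ moves the last nonzero coordinate of any
nontrivial element of $\A_{v_0}$ into position $k+1$, and so moves the element
out of $\A_{v_0}$. The kernel of the action is a normal subgroup contained in
$\A_{v_0}$, so it is trivial.

The stabilizers are finite, so $\Gamma$ is discrete. By \eqref{eq:haar} its
covolume is $\sum_j a_j/\abs{H_j}$, which is finite by \eqref{eq:profile}. It
is nonuniform because $A$ is infinite.
\end{proof}

\begin{proposition}\label{prop:growth}
For all large $j$, the sphere of radius $j$ about $v_0$ in $A$ has exactly
$a_j$ vertices. The lattice $\Gamma$ has quotient growth type
$j\mapsto a_0+\dots+a_j$ and stabilizer growth type~$h$.
\end{proposition}

\begin{proof}
An edge of $Y$ has length $1$ in $A$ and changes the level by one, so $(j,i)$
is at distance at least $j$ from~$v_0$. For large $j$ we have $a_j\le2^{j-2}$
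by \eqref{eq:profile}, and then the descending path from $(j,i)$ ends with
$(2,0)$, $(1,0)$,~$v_0$. Thus distance from $v_0$ equals level for all but
finitely many vertices of~$Y$.

It follows that, for large $j$, the sphere of radius $j$ is level $j$, and the
vertices of $Y$ in the ball of radius $j$ are those of level at most~$j$. Each
leaf or midpoint in the ball is adjacent to a vertex of level at most $j-1$. So
the size of the ball lies between $a_0+\dots+a_j$ and $m+1$ times this number.
The largest order of a vertex group in it lies between $q^kh(j)$ and
$nq^kh(j)$.
\end{proof}

\section{Realizing the invariants}

It remains to choose $k$ and $(a_j)$. As in \cite{FH}, a function
$f\colon\N\to\N$ is \term{acceptable} if $f(0)=1$, if $1\le f(j+1)\le2f(j)$
for all $j$, and if $\sum_j f(j)/2^j$ converges.

The phrase ``quotient growth type $f$'' in \cite[Theorems~5.2 and~5.4]{FH} has
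two readings. The proofs there use $f(j)$ as the size of the $j$th level of a
tree, while the definition counts vertices in balls. The distinction matters:
the constant function $1$ is acceptable, but balls in an infinite connected
graph have unbounded size. We prove the statement about spheres for every
acceptable $f$, and then deduce the statement about balls for every acceptable
$f$ for which it can hold.

\subsection{Prescribing spheres}

\begin{theorem}\label{thm:main}
Let $m,n\ge3$ and $\kappa>0$. Let $f$ be acceptable, let $s$ be
$n$--admissible, and define $h$ by \eqref{eq:h}. Then $\Aut(X_{m,n})$ has a
nonuniform lattice $\Gamma$ of covolume $\kappa$ and stabilizer growth type
$h$, such that the sphere of radius $j$ about a base vertex of
$\Gamma\backslash X$ has $f(j)+O(1)$ vertices. Its quotient growth type,
measured by balls, is $j\mapsto f(0)+\dots+f(j)$.
\end{theorem}

\begin{proof}
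Since $a_0$ must equal $a_1$, we give levels $0$ and $1$ a joint weight. Put
\[
  u_1=1+\frac1{h(1)},\qquad u_j=\frac1{h(j)}\quad(j\ge2).
\]
Then $u_j\to0$, and $u_{j-1}/u_j<n^2$ for $j\ge2$, this ratio being
$s_1(s_2-1)$ for $j=2$ and $s_j-1$ afterwards. Choose $k$ so large that
\[
  \rho:=q^k\kappa-\sum_{j\ge2}\bigl(f(j)+n^2\bigr)u_j
  \ \ge\ \bigl(f(2)+2n^2\bigr)u_1.
\]
The series converges because $h(j)\ge2^j$.

Expand $\rho$ greedily: for $j=1,2,\dots$ in turn, subtract the largest integer
multiple $d_ju_j$ that leaves a nonnegative remainder. The remainder after step
$j$ is less than $u_j$. Therefore
\[
  \rho=\sum_{j\ge1}d_ju_j,\qquad d_1\ge f(2)+2n^2,\qquad
  0\le d_j<n^2\quad(j\ge2).
\]
Now set
\[
  a_0=a_1=d_1,\qquad a_j=f(j)+n^2+d_j\quad(j\ge2).
\]
We have $a_j=f(j)+O(1)$ and $a_2\le a_1$, and for $j\ge2$ we have
$a_{j+1}\le2f(j)+2n^2\le2a_j$. So \eqref{eq:profile} holds. Moreover
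\[
  \sum_{j\ge0}\frac{a_j}{h(j)}
  =\rho+\sum_{j\ge2}\bigl(f(j)+n^2\bigr)u_j=q^k\kappa.
\]
Since $f\ge1$, the partial sums of $(a_j)$ and of $f$ are equivalent. The
theorem now follows from Propositions~\ref{prop:lattice}
and~\ref{prop:growth}.
\end{proof}

The constant sequence $s_j=n$ is admissible for every $n\ge3$, so covolume and
quotient growth can be prescribed whether or not $n$ is composite.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $1<\lambda<2$, the function $f(j)=\lceil\lambda^j\rceil$ is acceptable and
is equivalent to its sequence of partial sums. Distinct values of $\lambda$
give inequivalent functions. Apply Theorem~\ref{thm:main} with $s_j=n$, and
then Proposition~\ref{prop:invariant}.
\end{proof}

\subsection{Prescribing balls}

To pass from spheres to balls, we write $f$, up to equivalence, as the partial
sums of an acceptable function. Grimaldi and Pansu \cite[Lemma~11]{GP} make a
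similar adjustment for a coarser equivalence relation.

\begin{lemma}\label{lem:sums}
If $f$ is acceptable and equivalent to a strictly increasing function, then
$f$ is equivalent to $j\mapsto b(0)+\dots+b(j)$ for some acceptable~$b$.
\end{lemma}

\begin{proof}
Let $F(j)=\max\{j+1,f(0),\dots,f(j)\}$. If $f\simeq g$ with
$g\colon\N\to\N$ strictly increasing, then $f\le F\preceq g$, so $F\simeq f$.
Also $F(0)=1$ and $F(j)\le F(j+1)\le2F(j)$. Put $\Delta(0)=1$ and
$\Delta(p)=F(p)-F(p-1)$ for $p\ge1$, so that
\begin{equation}\label{eq:delta}
  0\le\Delta(p)\le F(p)\le2^{p-j}F(j)\qquad(p\ge j).
\end{equation}
Define
\[
  b(i)=\max_{p\ge i}\,\bigl\lceil2^{i-p}\Delta(p)\bigr\rceil.
\]
Then $b\le F$ by \eqref{eq:delta}, and $b\ge1$ because $F$ is unbounded. Hence
$b(0)=1$, and $\sum_i b(i)/2^i$ converges because $b\preceq f$. Since
$\lceil2y\rceil\le2\lceil y\rceil$, we have $b(i+1)\le2b(i)$. So $b$ is
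acceptable.

For $i\le j$, applying \eqref{eq:delta} to the terms with $p>j$ gives
\[
  \Delta(i)\le b(i)\le1+\sum_{p=i}^{j}2^{i-p}\Delta(p)+2^{i-j}F(j).
\]
Summing over $0\le i\le j$, we obtain
\[
  F(j)\le b(0)+\dots+b(j)\le(j+1)+2F(j)+2F(j)\le5F(j).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:balls}
Let $m,n,\kappa,f,h$ be as in Theorem~\ref{thm:main}. There is a nonuniform
lattice in $\Aut(X_{m,n})$ with covolume $\kappa$, stabilizer growth type $h$
and quotient growth type $f$, measured by balls, if and only if $f$ is
equivalent to a strictly increasing function.
\end{theorem}

\begin{proof}
The condition is necessary because the sizes of the balls in an infinite,
connected, locally finite graph are strictly increasing. For sufficiency, apply
Theorem~\ref{thm:main} to the function $b$ of Lemma~\ref{lem:sums}.
\end{proof}

\end{document}
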